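\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\hyper}[2]{{}_{#1}F_{#2}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
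\newcommand{\mydef}[1]{\textbf{#1}}

\title{Closed Forms for Hypergeometric Functions of Matrix Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hypergeometric function of a complex Hermitian matrix reduces to a determinant of classical functions of the eigenvalues. A comparable formula for real symmetric matrices has long been missing. We consider this problem for the series $\hyper pq(x_1,\dots,x_n)$ with an arbitrary Jack parameter $\alpha=1/\theta>0$. A closed form may use arbitrary analytic functions of fewer than $n$ of the variables, together with algebraic operations, exponentials and quadratures.

We determine all pairs $(\theta,n)$ for which a non-elementary series has a closed form. They are given by $1/n+1/k\geq1/2$, where $k$ is the order of a reflection with eigenvalue $-e^{-2\pi i\theta}$. In particular, for real matrices of size $n\geq3$ only the elementary series have closed forms, and the orthogonal Itzykson--Zuber integral has none unless its second argument is scalar. We also determine all pairs for which a non-elementary series is algebraic; if $\theta\notin\Z$, this forces $n\leq4$. No genericity of the parameters is assumed in either result.
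\end{abstract}
\maketitle

\section{Introduction}

The hypergeometric functions of matrix argument were introduced by Herz \cite{Her55}, and they govern the non-null distributions of multivariate statistics \cite{Mui82}. Over the complex numbers they can be evaluated in terms of functions of one variable, by the formulas of Harish-Chandra--Itzykson--Zuber and Gross--Richards \cite{GR89}. Over the real numbers one has zonal series, integrals and differential equations, but no such evaluation. Whether one exists is an old question. For the orthogonal analog of the Itzykson--Zuber integral, see the accounts in \cite{BE09,CZ19}.

In this paper we answer the question for every $\hyper pq$ with $p\leq q+1$, and we place it within Macdonald's one-parameter family of series. Theorem~\ref{thm:A} gives a closed form whenever $\theta=1/\alpha$ is an integer. Theorem~\ref{thm:B}, our main result, shows that in all other cases, apart from an explicit range of small ranks, the only closed forms are the elementary ones. Theorem~\ref{thm:C} is the corresponding statement for algebraic functions.

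Sections~\ref{sec:one} and~\ref{sec:higher} give the background, and Section~\ref{sec:results} contains the precise statements. Earlier work is discussed in Section~\ref{sec:previous}, the ideas of the proofs in Section~\ref{sec:techniques}, and the plan of the paper in Section~\ref{sec:organization}.

\subsection{The rank-1 theory}\label{sec:one}
Schwarz determined in 1873 when the Gauss function $\hyper21$ is algebraic. Beukers and Heckman \cite{BH89} did the same for irreducible $\hyper{q+1}{q}$, where the answer is an interlacing condition on the parameters modulo $\Z$. The reducible cases were completed by F\"urnsinn and Yurkevich \cite{FY24}. Solvability by quadratures is governed by the differential Galois group, which was also computed in \cite{BH89}.

\subsection{The higher-rank theory}\label{sec:higher}
Fix $n\geq2$ and a real number $\theta>0$, and let $\N=\{0,1,2,\dots\}$. Macdonald \cite{Mac13} defined
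\begin{equation}\label{eqn:series}
\hyper pq(\ua;\ub;x)=\sum_\lambda\frac{(\ua)_\lambda}{(\ub)_\lambda}\frac{P_\lambda(x)}{h_\lambda},
\qquad
\hyper00(x,y)=\sum_\lambda\frac{P_\lambda(x)P_\lambda(y)}{h_\lambda P_\lambda(1,\dots,1)},
\end{equation}
where the $P_\lambda$ are the Jack polynomials in $n$ variables with parameter $\alpha=1/\theta$; the notation is explained in Section~\ref{sec:pre}. For $\theta=\frac12,1,2$ these are the functions of a real, complex or quaternionic self-adjoint matrix with eigenvalues $x_i$, and $\hyper00(x,y)$ is the Itzykson--Zuber integral over the corresponding compact group. We assume throughout that
\begin{equation}\label{eqn:adm}
p\leq q+1,\qquad b_j-(i-1)\theta\notin-\N\quad(1\leq i\leq n,\ 1\leq j\leq q).
\end{equation}
Then $\hyper pq$ is defined and converges on $\D^n$, where $\D$ is the unit disc \cite{Kan93,BR23}.

\subsubsection{Closed forms}
Let $\mathcal M_\xi$ be the field of meromorphic germs at $\xi\in\C^n$, and write $\partial_i=\partial/\partial x_i$. Let $\K_0\subset\mathcal M_\xi$ be the subfield generated by \emph{all} germs that are independent of at least one of $x_1,\dots,x_n$. An extension $\K\subset\K(u)$ of differential subfields of $\mathcal M_\xi$ is a \mydef{Liouvillian step} if $u$ is algebraic over $\K$, or all $\partial_iu$ lie in $\K$, or all $\partial_iu/u$ lie in $\K$. A function has a \mydef{closed form} if one of its germs lies in a field obtained from $\K_0$ by finitely many Liouvillian steps.

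This allows every determinant whose entries are functions of single variables and, for $n\geq3$, every Pfaffian whose entries are functions of pairs of variables. It does not allow substitution into arbitrary functions, or definite integration over auxiliary variables.

\subsubsection{Elementary series}
We call $\hyper pq(\ua;\ub;x)$ \mydef{elementary} if some $a_i$ lies in $-\N$, or if $p\geq q$ and the $a_i$ can be ordered so that $a_j-b_j\in\N$ for $1\leq j\leq q$. By Proposition~\ref{prop:elem} below, this holds exactly when the series is a polynomial multiplied by $1$, by $e^{x_1+\dots+x_n}$, or by a power of $\prod_i(1-x_i)$.

\subsection{Main results}\label{sec:results}
We begin with the positive result. The shift operators $S_0,S_1,\dots$ that appear in it are differential operators with rational coefficients, defined in \eqref{eqn:shift}.

\begin{maintheorem}\label{thm:A}
Let $\theta=m$ be an integer. Put $M=(n-1)m$, and let $\varphi(z)=\sum_d c_dz^d/d!$ be the classical series $\hyper pq(\ua-M;\ub-M;z)$. Then
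\begin{equation}\label{eqn:A}
c_0c_mc_{2m}\cdots c_M\cdot\hyper pq(\ua;\ub;x)=S_{m-1}\cdots S_1S_0\bigl(\varphi(x_1)\cdots\varphi(x_n)\bigr).
\end{equation}
Every $\hyper pq(\ua;\ub;x)$ has a closed form. If $p=q+1$ and no $a_i$ or $a_i-b_j$ is an integer, then it is algebraic if and only if the classical function $\hyper pq(\ua;\ub;z)$ is algebraic.
\end{maintheorem}

For general $\theta$, put
\[
t=e^{2\pi i\theta},\qquad \zeta=-t^{-1}.
\]
Let $k$ be the order of $\zeta$ if $\zeta$ is a root of unity other than $1$, and let $k=\infty$ otherwise. We call the pair $(\theta,n)$ \mydef{exceptional} if
\begin{equation}\label{eqn:cox}
\frac1n+\frac1k\geq\frac12 .
\end{equation}
The exceptional pairs are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\theta\bmod\Z&0&\pm\frac16&\pm\frac14&\pm\frac1{10},\pm\frac3{10}&\pm\frac13&\text{all others}\\\hline
k&2&3&4&5&6&\geq7\\
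n&\text{any}&\leq6&\leq4&\leq3&\leq3&2
\end{array}
\]

\begin{maintheorem}\label{thm:B}
If $(\theta,n)$ is not exceptional, then
\begin{enumerate}
\item $\hyper pq(\ua;\ub;x)$ has a closed form if and only if it is elementary;
\item for $y\in\C^n$, the function $x\mapsto\hyper00(x,y)$ has a closed form if and only if $y_1=\dots=y_n$.
\end{enumerate}
If $(\theta,n)$ is exceptional, then some non-elementary $\hyper pq$ has a closed form.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Let $\theta\notin\Z$. A non-elementary algebraic series $\hyper pq(\ua;\ub;x_1,\dots,x_n)$ exists if and only if
\[
n=2\ \text{ and }\ \theta\in\Q\setminus\{\tfrac12\},
\qquad\text{or}\qquad
n\in\{3,4\}\ \text{ and }\ \theta\equiv\pm\tfrac16\pmod\Z .
\]
\end{maintheorem}

For the small ranks at which non-elementary examples occur with $\theta\notin\Z$, we construct examples but do not list them all. The real case $\theta=\frac12$ has $k=\infty$, so we obtain the following.

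\begin{cor}
For real symmetric matrices, a non-elementary $\hyper pq$ is transcendental if $n\geq2$ and has no closed form if $n\geq3$. For $n\geq3$ and any non-scalar diagonal matrix $Y$, the integral $\int_{O(n)}\exp\operatorname{tr}(XOYO^{T})\,dO$ has no closed form in the eigenvalues of $X$.
\end{cor}

For instance, $\hyper11(\frac\nu2;\frac{\nu+n+1}2;x)$ is not elementary for any $\nu>0$. Up to a power of $x_1\cdots x_n$ and a constant, it is the distribution function of the largest eigenvalue of a real Wishart matrix with general covariance \cite[\S9.7]{Mui82}. The corollary also applies to the Bingham constant $\hyper11(\frac12;\frac n2;x)$ and to every Bessel function $\hyper01$.

\subsection{Previous results}\label{sec:previous}
The case $m=1$ of \eqref{eqn:A} is the formula of Gross and Richards \cite{GR89}. For $\hyper00(x,y)$ and integer $\theta$, finite formulas were found by Br\'ezin--Hikami \cite{BrH03} and Berg\`ere--Eynard \cite{BE09}. Theorem~\ref{thm:A} is a short consequence of the theory of shift operators, and we include it to complete the dichotomy.

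Kaneko \cite{Kan93} found a holonomic system for $\hyper21$, which Beerends and Opdam \cite{BO93} related to the root system $BC_n$. Equations characterizing $\hyper pq$ for all $p,q$ are due to Chen and Sahi \cite{CS25}, and Liu \cite{Liu26} has recently studied such equations by means of Dunkl operators.

Schwarz's list has been extended to the Appell--Lauricella functions by Sasaki, Beazley Cohen--Wolfart, Kato and Bod; see \cite{Sas77,CW92,Bod12}. These results concern the series \eqref{eqn:series} only in special cases, such as \eqref{eqn:FD} below. The strict form of \eqref{eqn:cox} is Coxeter's criterion \cite{Cox59} for the braid group on $n$ strands to become finite when its generators are given order $k$. It is also familiar from the Burau representation \cite{McM13}.

\subsection{Techniques}\label{sec:techniques}

\subsubsection{A Burau module in the monodromy}
The parameters that occur in statistics are half-integers, and the differential systems are then resonant. We therefore make no use of irreducibility. We first embed the function $F$ in a system of Knizhnik--Zamolodchikov (KZ) type, in the manner of Cherednik and Matsuo \cite{Che91,Mat92}. We then expand $F$ in $x_1,\dots,x_{n-1}$ and apply to the coefficients a differential automorphism in the single variable $x_n$. Unless $F$ is elementary, this produces a solution that is fixed by all the braid generators except the last. Such a vector gives rise to a quotient of the Burau representation.

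\subsubsection{Theorem~\ref{thm:B}}
Monodromy is a classical obstruction to solvability by quadratures \cite{Kho14}. The new difficulty is that $\K_0$ contains germs with no analytic continuation. We evaluate them on a grid of $m^n$ points, where they yield only $O(m^{n-1})$ algebraically independent quantities. This is a variant of the counting arguments associated with Hilbert's thirteenth problem. On the other hand, iterated commutators of braids act on the $m^n$ points one at a time. Comparing the two shows that a function with a closed form has virtually solvable monodromy.

\subsubsection{Theorem~\ref{thm:C}}
Here we also use the monodromy around $x_n=1$, which brings in a Hecke algebra of type $B$. With three variables, the Shephard--Todd classification forces $\theta\equiv\pm\frac16$. With five variables, an integrality argument in the style of Burnside gives a contradiction.

\subsection{Organization}\label{sec:organization}
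Section~\ref{sec:pre} collects the facts that we quote and describes the elementary series. Theorem~\ref{thm:A} is proved in Section~\ref{sec:integer}. Section~\ref{sec:mono} constructs the monodromy representation. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:closed} and~\ref{sec:alg}, in each case after the examples that show their sharpness. Section~\ref{sec:future} lists some remaining questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Jack hypergeometric series}
We refer to \cite[Chapter~VI]{Mac95} and \cite{Mac13}. Partitions have at most $n$ parts, and $\delta=(n-1,\dots,1,0)$. The box $(i,j)$ has \mydef{content} $j-1-(i-1)\theta$. We put
\[
(a)_\lambda=\prod_{(i,j)\in\lambda}\bigl(a+j-1-(i-1)\theta\bigr),\qquad(\ua)_\lambda=(a_1)_\lambda\cdots(a_p)_\lambda .
\]
The Jack polynomial $P_\lambda=P^{(\theta)}_\lambda$ is monic, and $P_\lambda^{(0)}$ is the monomial symmetric polynomial. With $l=\lambda+\theta\delta$, the hook product in \eqref{eqn:series} is
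\begin{equation}\label{eqn:hook}
h_\lambda=\prod_{(i,j)\in\lambda}\bigl(\lambda_i-j+1+\theta(\lambda'_j-i)\bigr)
=\prod_i\Gamma(l_i+1)\prod_{i<j}\frac{\Gamma(l_i-l_j+1-\theta)}{\Gamma(l_i-l_j+1)} .
\end{equation}
Setting a variable equal to $0$ in $\hyper pq$ gives the same series in one variable fewer. We have $\hyper00(x)=e^{x_1+\dots+x_n}$ and $\hyper10(a;x)=\prod_i(1-x_i)^{-a}$.

Write $\prod_i(1-x_iz)^{-\theta}=\sum_dg_d(x)z^d$. Since $(\theta)_\lambda=0$ when $\lambda$ has more than one row, $g_d$ is a multiple of $P_{(d)}$, and
\begin{align}
\hyper21(\theta,a;b;x)&=\sum_d\frac{(a)_d}{(b)_d}\,g_d(x)=F_D(a;\theta,\dots,\theta;b;x),\label{eqn:FD}\\
\hyper00\bigl((0,\dots,0,z),y\bigr)&=\sum_d\frac{g_d(y)}{(n\theta)_d}\,z^d,\label{eqn:rankone}
\end{align}
where $F_D$ is Lauricella's function.

\subsection{Cherednik operators}
We refer to \cite{KS97,BF98}. Let $s_{ij}$ exchange $x_i$ and $x_j$, and put $s_i=s_{i,i+1}$. The \mydef{Cherednik operators}
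\[
Y_i=x_i\partial_i+\theta\sum_{j<i}\frac{x_i}{x_i-x_j}(1-s_{ij})+\theta\sum_{j>i}\frac{x_j}{x_i-x_j}(1-s_{ij})-(i-1)\theta
\]
commute with one another. For $g\in\C[u_1,\dots,u_n]$ and a symmetric function $F$,
\begin{equation}\label{eqn:sigma}
s_i\bigl(g(Y)F\bigr)=(\sigma_ig)(Y)F,\qquad \sigma_ig=s_ig+\theta\,\frac{g-s_ig}{u_i-u_{i+1}} .
\end{equation}
The $\sigma_i$ define an action of $\mathfrak S_n$ on $\C[u]$.

The nonsymmetric Jack polynomials $E_\eta$, $\eta\in\N^n$, form a basis of $\C[x]$, and $Y_iE_\eta=\bar\eta_iE_\eta$ with
\[
\bar\eta_i=\eta_i-\theta\,\#\{j<i:\eta_j\geq\eta_i\}-\theta\,\#\{j>i:\eta_j>\eta_i\}.
\]
If $\eta^+$ denotes the decreasing rearrangement of $\eta$, then $P_\lambda$ is a combination of the $E_\eta$ with $\eta^+=\lambda$. The \mydef{raising operator} $\Phi=x_ns_{n-1}\cdots s_1$ satisfies
\begin{equation}\label{eqn:Phi}
\Phi E_\eta=E_{(\eta_2,\dots,\eta_n,\eta_1+1)},\qquad Y_i\Phi=\Phi Y_{i+1}\ \ (i<n),\qquad Y_n\Phi=\Phi(Y_1+1).
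\end{equation}
Note that $\Phi$ adds to $\eta^+$ a box of content $\bar\eta_1$.

\subsection{Elementary series}
Put $A(u)=\prod_i(u+a_i)$ and $B(u)=\prod_j(u+b_j)$.

\begin{prop}\label{prop:elem}
Let $F=\hyper pq(\ua;\ub;x)$ and $f(z)=F(0,\dots,0,z)$. The following are equivalent:
\begin{enumerate}
\item $F$ is elementary;
\item $F$ is a polynomial multiplied by $1$, by $e^{x_1+\dots+x_n}$, or by $\prod_i(1-x_i)^c$ for some $c\in\C$;
\item $f'/f$ is a rational function.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). If some $a_i$ lies in $-\N$, the series terminates. For $m\in\N$, the ratio
\[
\frac{(b+m)_\lambda}{(b)_\lambda}=\prod_{i=1}^n\frac{(b+\bar\lambda_i)_m}{(b-(i-1)\theta)_m}
\]
is a symmetric polynomial in $\bar\lambda$. So in the remaining case $F=g(Y)F_0$ for a polynomial $g$, where $F_0$ is $\hyper00$ or $\hyper10$. The $Y_i$ preserve the spaces $\C[x]\cdot\hyper00$ and $\C[x,\prod_i(1-x_i)^{-1}]\cdot\hyper10$. This gives (2), and (2) clearly implies (3).

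Assume (3), and suppose that no $a_i$ lies in $-\N$. Then $f=\sum_dc_dz^d/d!$ is not a polynomial, and $c_{d+1}/c_d=A(d)/B(d)$. If $p\leq q$, then $f$ is entire of order at most $1$ and has finitely many zeros. Hence $f$ is a polynomial times $e^{\kappa z}$ with $\kappa\neq0$, and $c_d=\kappa^dr(d)$ for a polynomial $r$. If $p=q+1$, then $f$ satisfies a Fuchsian equation and all its branches are proportional, so its only finite singularity is $z=1$. Hence $f$ is a polynomial times a power of $1-z$, and $c_d=\Gamma(d+\kappa)r(d)$ for large $d$, with a suitable $\kappa$ and a polynomial $r$. Thus
\[
\frac{A(u)}{B(u)}=\kappa\,\frac{r(u+1)}{r(u)}\qquad\text{or}\qquad\frac{A(u)}{B(u)}=(u+\kappa)\,\frac{r(u+1)}{r(u)} .
\]
In the first case $p=q$ and $\kappa=1$. Let $-\rho_l$ be the roots of $r$. The multiset $\{a_i\}\cup\{\rho_l\}$ equals $\{b_j\}\cup\{\rho_l+1\}$, with $\kappa$ adjoined to the latter in the second case. Fix a matching of the two. Start from $b_j$, and whenever the current element is matched with some $\rho_l$, pass to $\rho_l+1$. This ends at some $a_i\in b_j+\N$, and different $j$ lead to different $i$. So (1) holds.
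\end{proof}

\subsection{Picard--Vessiot theory}
Let $F$ be a germ whose derivatives span a finite-dimensional space over $\C(x)$, and let $\Ann(F)$ be its annihilator in $\C(x)\langle\partial_1,\dots,\partial_n\rangle$. At a generic point $\xi$, let $W$ be the space of germs killed by $\Ann(F)$, and let $\E\subset\mathcal M_\xi$ be the differential field generated by $W$ over $\C(x)$. We use the following facts; see \cite[Chapter~VI]{Kol73} and \cite[Chapters~1, 2, 5 and Appendix~D]{PS03}.
\begin{enumerate}
\item[(P1)] The group $\G=\Gal(\E/\C(x))$ is an algebraic subgroup of $GL(W)$ that contains the monodromy, and its fixed field is $\C(x)$. Every $\G$-stable subspace of $W$ is the solution space of a left ideal. Consequently the orbit $\G F$ spans $W$.
\item[(P2)] If $\C(x)\subset\K\subset\mathcal M_\xi$ is a differential field, then $\Gal(\E\K/\K)$ is the subgroup of $\G$ that fixes $\E\cap\K$. A Liouvillian step replaces this group by a closed subgroup that has finite index or contains the commutator subgroup.
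\item[(P3)] If the singularities are regular, then the monodromy is Zariski dense in $\G$. If the identity component $\G^\circ$ is solvable, then $\E$ is obtained from $\C(x)$ by Liouvillian steps.
\end{enumerate}

\subsection{Reflection groups}
We need the following consequence of the classification of Shephard and Todd \cite{ST54}.
\begin{enumerate}
\item[(R)] Suppose that a finite irreducible reflection group of rank $r$ contains two non-commuting reflections of order $k\geq3$. Then either $r=2$ and $k\leq5$, or the group is $G_{25}$, $G_{26}$ (with $r=3$) or $G_{32}$ (with $r=4$). In these three groups every reflection has order $2$ or $3$.
\end{enumerate}

\section{Integer parameter}\label{sec:integer}
Let $\Delta=\prod_{i<j}(x_i-x_j)$. On symmetric functions, the \mydef{shift operator}
\begin{equation}\label{eqn:shift}
S_\theta=\Delta^{-1}\prod_{i<j}(Y_i-Y_j-\theta)\qquad(\theta\geq0)
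\end{equation}
acts as a differential operator with rational coefficients. By the theory of Opdam and Heckman (see \cite{Hec91,BF97}), with $l=\mu+\theta\delta$,
\begin{equation}\label{eqn:shift-action}
S_\theta P_\mu^{(\theta)}=\prod_{i<j}(l_i-l_j-\theta)\cdot P^{(\theta+1)}_{\mu-\delta}.
\end{equation}
The right side is zero when two of $\mu_1,\dots,\mu_n$ are equal.

\subsection{Examples}
For $m=1$, the right side of \eqref{eqn:A} is $\Delta^{-1}\det\bigl((x_j\partial_j)^{n-i}\varphi(x_j)\bigr)$, which is a form of the Gross--Richards determinant. For $n=2$, the operator $S_\theta$ does not depend on $\theta$, and \eqref{eqn:A} reads
\[
c_m\cdot\hyper pq(\ua;\ub;x_1,x_2)=\Bigl(\frac1{x_1-x_2}(x_1\partial_1-x_2\partial_2)\Bigr)^m\varphi(x_1)\varphi(x_2).
\]

\subsection{The general case}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
The series $\varphi$ is defined, by \eqref{eqn:adm}. We have
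\[
\prod_i\varphi(x_i)=\sum_l\Bigl(\prod_i\frac{c_{l_i}}{l_i!}\Bigr)P_l^{(0)},
\]
where $l$ runs over partitions. The vector $l$ in \eqref{eqn:shift-action} is the same at each of the $m$ steps. Hence the right side of \eqref{eqn:A} equals
\[
\sum_\lambda\ \prod_i\frac{c_{l_i}}{l_i!}\ \prod_{i<j}\prod_{r=0}^{m-1}(l_i-l_j-r)\cdot P^{(m)}_\lambda
=\sum_\lambda\Bigl(\prod_ic_{l_i}\Bigr)\frac{P_\lambda^{(m)}}{h_\lambda},\qquad l=\lambda+m\delta,
\]
by \eqref{eqn:hook}. Since $\prod_ic_{l_i}=c_0c_m\cdots c_M\cdot(\ua)_\lambda/(\ub)_\lambda$, this proves \eqref{eqn:A}.

If $c_0c_m\cdots c_M\neq0$, then \eqref{eqn:A} shows that $\hyper pq\in\K_0$. Otherwise, replace each $a_i$ by $a_i+\tau$. The constant becomes a nonzero polynomial in $\tau$, with a zero of some order $e$ at $\tau=0$. Comparing coefficients of $\tau^e$ again shows that $\hyper pq\in\K_0$.

If $\hyper pq(\ua;\ub;x)$ is algebraic, then so is its restriction $f$ to one variable. Conversely, suppose that $f$ is algebraic and that the parameters are as in the last statement. The equations of $f$ and $\varphi$ have irreducible monodromy, which depends only on the parameters modulo $\Z$ \cite[\S3]{BH89}. So $\varphi$ is algebraic. The constant in \eqref{eqn:A} is nonzero, and the result follows.
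\end{proof}

\section{Monodromy}\label{sec:mono}

\subsection{Functions of KZ type}
Let $X$ be the set of $x\in(\C\setminus\{0,1\})^n$ with distinct coordinates. Let $F$ be a symmetric holomorphic function on $\D^n$ with $F(0)=1$. We say that $F$ is of \mydef{KZ type} if the following two conditions hold.
\begin{enumerate}
\item[(K1)] There are a finite-dimensional representation $(\sigma,V)$ of $\mathfrak S_n$, an invariant linear form $\ell$ on $V$, and a $V$-valued differential operator $L$ with rational coefficients regular on $X$, such that $\Psi=LF$ is holomorphic on $\D^n$ and satisfies $\ell(\Psi)=F$, $\Psi(s_{ij}x)=\sigma_{ij}\Psi(x)$, and
\begin{equation}\label{eqn:KZ}
x_i\partial_i\Psi=\Bigl(M_i(x_i)-\theta\sum_{j\neq i}\frac{x_i}{x_i-x_j}(1-\sigma_{ij})\Bigr)\Psi\qquad(1\leq i\leq n).
\end{equation}
Here $M_i(z)$ is a matrix with entries in $\C[z,(1-z)^{-1}]$.
\item[(K2)] Every symmetric holomorphic function on $\D^n$ that is killed by $\Ann(F)$ is a multiple of $F$.
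\end{enumerate}

\begin{example}\label{ex:bessel}
For every $y\in\C^n$, the function $F(x)=\hyper00(x,y)$ is of KZ type. Indeed, let $D_i=\partial_i+\theta\sum_{j\neq i}(x_i-x_j)^{-1}(1-s_{ij})$ be the Dunkl operators. The Dunkl kernel $\mathcal E(x,z)$ is entire, is invariant under simultaneous permutations of $x$ and $z$, and satisfies $D_i\mathcal E=z_i\mathcal E$. The function $F$ is the average of $\mathcal E(x,z)$ over the orbit $z\in\mathfrak S_ny$ \cite{BF98}. Take $\Psi=(\mathcal E(x,z))_{z\in\mathfrak S_ny}$. The eigenvalue equations give \eqref{eqn:KZ}, and by interpolation on the orbit each component is $g(D)F$ for some polynomial $g$. Condition (K2) follows from Opdam's theorem \cite{Opd93} that the equations $g(D)w=g(y)w$, for all symmetric $g$, have only one symmetric solution holomorphic at $0$, up to a scalar.
\end{example}

To treat $\hyper pq$ we use a device of Chen and Sahi \cite[Theorem~C]{CS25}: a raising operator, weighted by a polynomial in the content of the added box, is balanced against a diagonal operator, and uniqueness follows degree by degree. We need a version in which the raising operator is $\Phi$. Related operators are studied in \cite{Liu26}. Put
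\[
N=q+1,\qquad Q(u)=\bigl(u+(n-1)\theta\bigr)B(u-1),
\]
so that $Q$ is monic of degree $N$.

\begin{lemma}\label{lem:equation}
Up to a scalar, $F=\hyper pq(\ua;\ub;x)$ is the only symmetric power series that satisfies
\begin{equation}\label{eqn:basic}
Q(Y_n)F=\Phi A(Y_1)F .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nabla$ multiply $E_\eta$ by $(\ua)_{\eta^+}/(\ub)_{\eta^+}$. It commutes with the $Y_i$, and $F=\nabla F_0$ with $F_0=e^{x_1+\dots+x_n}$. Since $\Phi$ adds a box of content $\bar\eta_1$, \eqref{eqn:Phi} gives
\[
B(Y_n-1)\nabla\Phi=\Phi A(Y_1)\nabla .
\]
On symmetric series, $Y_n+(n-1)\theta$ acts as $x_n\partial_n$. Hence $(Y_n+(n-1)\theta)F_0=\Phi F_0$. Applying $B(Y_n-1)\nabla$ yields \eqref{eqn:basic}.

Let $w$ be the lowest homogeneous part of a nonzero symmetric solution. Then $B(Y_n-1)x_n\partial_nw=0$. On $x_n\C[x]=\Phi\C[x]$, the operator $B(Y_n-1)$ is diagonal with eigenvalues $B(\bar\eta_1)$, and these are nonzero by \eqref{eqn:adm}. So $\partial_nw=0$, and by symmetry $w$ is constant. A solution is therefore determined by its constant term.
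\end{proof}

\begin{prop}\label{prop:KZ}
The function $F=\hyper pq(\ua;\ub;x)$ is of KZ type. If $p=q+1$, then the eigenvalues of the residue of $M_n(z)$ at $z=1$ lie in $\{0,\gamma-q\}$, where $\gamma=\sum_jb_j-\sum_ia_i$.
\end{prop}

\begin{proof}
On symmetric functions, \eqref{eqn:basic} is a differential equation with rational coefficients. So (K2) follows from Lemma~\ref{lem:equation}.

Write $F_g=g(Y)F$. Let $\V\subset\C[u]$ consist of the polynomials of degree less than $N$ in each variable. It is stable under the $\sigma_i$. We take $V=\V^*$ and $\Psi(x)\colon g\mapsto F_g(x)$, and we let $\ell$ be evaluation at $g=1$. In view of \eqref{eqn:sigma}, only \eqref{eqn:KZ} needs proof, and by equivariance it suffices to take $i=n$. The definition of $Y_n$ gives
\begin{equation}\label{eqn:xn}
x_n\partial_nF_g=F_{u_ng}+(n-1)\theta F_g-\theta\sum_{j<n}\frac{x_n}{x_n-x_j}F_{(1-\sigma_{jn})g}\qquad(g\in\V).
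\end{equation}
Let $h(u_1,\dots,u_{n-1})$ be the coefficient of $u_n^{N-1}$ in $g$. Then $u_ng-hu_n^N\in\V$, so it remains to reduce $F_{hu_n^N}$. Applying $h(Y_1,\dots,Y_{n-1})$ to \eqref{eqn:basic}, and using \eqref{eqn:Phi} and \eqref{eqn:sigma}, we get
\[
F_{hQ(u_n)}=x_nF_{\tilde h},\qquad \tilde h=\sigma_{n-1}\cdots\sigma_1\bigl(h(u_2,\dots,u_n)A(u_1)\bigr).
\]

If $p<N$, then $\tilde h\in\V$. Suppose that $p=N$. Consider a polynomial $\psi=\psi_0u_i^N+\psi_1u_i^{N-1}+\cdots$ that has degree less than $N$ in the variables other than $u_i$. Its divided difference in $u_i,u_{i+1}$ lies in $\V$, and a check on monomials gives
\[
\sigma_i\psi=(s_i\psi_0)\,u_{i+1}^N+s_i(\psi_1+\theta\psi_0)\,u_{i+1}^{N-1}+(\text{lower powers of }u_{i+1}).
\]
After $n-1$ such steps we find that $\tilde h-hu_n^N$ lies in $\V$, and that its coefficient of $u_n^{N-1}$ is $\bigl(\sum_ia_i+(n-1)\theta\bigr)h$.

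Put $\epsilon=1$ if $p=N$ and $\epsilon=0$ otherwise. Then $r=hQ(u_n)-hu_n^N$ and $\tilde r=\tilde h-\epsilon hu_n^N$ lie in $\V$ and depend linearly on $g$, and
\[
(1-\epsilon x_n)F_{hu_n^N}=x_nF_{\tilde r}-F_r .
\]
Substituting in \eqref{eqn:xn} gives \eqref{eqn:KZ}. When $\epsilon=1$, the residue at $x_n=1$ is the transpose of the map $R\colon g\mapsto r-\tilde r$. The coefficient of $u_n^{N-1}$ in $r-\tilde r$ is $(\gamma-q)h$. Since $Rg$ depends only on $h$, it follows that $R^2=(\gamma-q)R$.
\end{proof}

\subsection{The braid group action}
For the rest of this section, $F$ is any function of KZ type, and
\[
f(z)=F(0,\dots,0,z).
\]
Choose a base point $\xi$ in the real chamber $0<x_1<\dots<x_n<1$. The group $\pi_1(X/\mathfrak S_n)$ has standard generators $T_0,\dots,T_n$. Here $T_0$ moves $x_1$ around $0$, $T_n$ moves $x_n$ around $1$, and $T_i$ for $0<i<n$ exchanges $x_i$ and $x_{i+1}$; all motions are counterclockwise. Non-adjacent generators commute, $T_1,\dots,T_{n-1}$ satisfy the braid relations, and $(T_{n-1}T_n)^2=(T_nT_{n-1})^2$.

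Let $W$ be the space of germs at $\xi$ killed by $\Ann(F)$. The identities in (K1) amount to differential equations for $F$, so they pass to every $w\in W$. That is, $Lw$ satisfies \eqref{eqn:KZ}, $w=\ell(Lw)$, and $(Ls_{ij}w)(x)=\sigma_{ij}(Lw)(s_{ij}x)$. In particular $W$ is finite-dimensional, and its elements continue along all paths in $X$. Since $\Ann(F)$ is stable under $\mathfrak S_n$, we obtain a representation $\rho$ of $\pi_1(X/\mathfrak S_n)$ on $W$. We write $T_i$ for $\rho(T_i)$. The vector $F$ is fixed by $T_0,\dots,T_{n-1}$.

\begin{lemma}\label{lem:hecke}
For $0<i<n$ we have $(T_i-1)(T_i-\zeta)=0$ on $W$. If $T_iw=w$ and $2\theta\notin\{3,5,7,\dots\}$, then $w$ is holomorphic near a generic point of the wall $x_i=x_{i+1}$ of the chamber.
\end{lemma}

\begin{proof}
Near such a point, let $z=x_i-x_{i+1}$ vary, keeping $x_i+x_{i+1}$ and the other coordinates fixed. By \eqref{eqn:KZ}, $Lw$ satisfies an ordinary differential system with a simple pole at $z=0$ and residue $-\theta(1-\sigma_i)$. This residue is $0$ on $\ker(\sigma_i-1)$ and $-2\theta<0$ on $\ker(\sigma_i+1)$. By the method of Frobenius,
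\[
Lw=z^{-2\theta}\bigl(v_-(w)+o(1)\bigr),\qquad v_-(w)\in\ker(\sigma_i+1),
\]
as $z\to0$ in any sector. If $v_-(w)=0$, then $Lw$ is holomorphic at $z=0$ and is determined on this line by its value there, which lies in $\ker(\sigma_i-1)$. Both statements remain true when $2\theta$ is an integer.

We have $(LT_iw)(z)=\sigma_i(Lw)(e^{\pi i}z)$. Hence $v_-(T_iw)=\zeta v_-(w)$, and $T_iw=w$ on the line whenever $v_-(w)=0$. Since the lines fill an open set, the quadratic relation follows.

Now let $T_iw=w$. If $\zeta\neq1$, then $v_-(w)=0$. If $\zeta=1$, then $\theta=\frac12$ by hypothesis, and $w=\ell(Lw)=o(1/z)$ because $\ell$ vanishes on $\ker(\sigma_i+1)$. In both cases $w$ is single-valued in $z$ and its singularity is removable.
\end{proof}

\subsection{A vector fixed by all but one generator}
Write $x'=(x_1,\dots,x_{n-1})$. Let $W'$ consist of those $w\in W$ which, when continued within the chamber, extend holomorphically to a neighborhood of $(0,\dots,0,\xi_n)$ and are symmetric in $x'$ there. Such a $w$ is fixed by $T_0,\dots,T_{n-2}$.

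\begin{lemma}\label{lem:rigid}
Suppose that $n\geq3$ or $2\theta\notin\{3,5,7,\dots\}$. If $w\in W'$ and $T_{n-1}w=w$, then $w\in\C F$.
\end{lemma}

\begin{proof}
The elements $T_0,\dots,T_{n-1}$ generate the fundamental group of $(X\cap\D^n)/\mathfrak S_n$. So $w$ extends to a symmetric holomorphic function on $X\cap\D^n$. It is holomorphic near some point of the hyperplane $x_1=0$, because $w\in W'$. The same holds for the hyperplane $x_1=x_2$, because $w\in W'$ if $n\geq3$, and by Lemma~\ref{lem:hecke} if $n=2$.

Along each of these hyperplanes, the Laurent coefficients of negative order vanish on an open set, and hence identically. By symmetry and Hartogs' theorem, $w$ is holomorphic on $\D^n$. Now apply (K2).
\end{proof}

\begin{lemma}\label{lem:exist}
Suppose that $f'/f$ is not rational. Then $W'$ contains a vector $G\notin\C F$. If $f$ is algebraic, then we may take $G=T_nF$.
\end{lemma}

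\begin{proof}
Expand $\Psi=\sum_d\Psi_d$, where $\Psi_d$ is a homogeneous polynomial of degree $d$ in $x'$ whose coefficients are functions of $z=x_n$. Add the equations \eqref{eqn:KZ} for $i<n$. The poles along $x_i=x_j$ with $i,j<n$ cancel, and we obtain
\begin{equation}\label{eqn:rec}
(d-\Omega_0)\Psi_d=\sum_{e\geq1}\Omega_e\Psi_{d-e}.
\end{equation}
Here $\sum_e\Omega_e$ is the expansion in $x'$ of a rational matrix that is holomorphic near $(0,z)$ for all $z\neq0,1$, and $\Omega_0$ is constant. Choose $d_0$ so that $d-\Omega_0$ is invertible for $d>d_0$.

By \eqref{eqn:KZ} with $i=n$, the coefficients of $\Psi_0,\dots,\Psi_{d_0}$ satisfy a linear differential system over $\C(z)$ that is singular only at $0,1,\infty$. Let $\E_1$ be its Picard--Vessiot field of germs at $\xi_n$. By \eqref{eqn:rec}, the coefficients of all the $\Psi_d$ lie in $\E_1$. Since $f'/f\notin\C(z)$, there is some $\tau\in\Gal(\E_1/\C(z))$ with $\tau f\notin\C f$.

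Apply $\tau$ to the coefficients of $\Psi$. The $\tau\Psi_d$ with $d\leq d_0$ are holomorphic near $\xi_n$, and \eqref{eqn:rec} still holds. On a small closed polydisc about $(0,\xi_n)$ we have $\sum_e\|\Omega_e\|<\infty$ in the supremum norm, while $\|(d-\Omega_0)^{-1}\|\to0$. So the norms $\|\tau\Psi_d\|$ are bounded, and $\tau\Psi$ converges in the interior. The function $G=\ell(\tau\Psi)=\tau F$ is symmetric in $x'$. It is killed by $\Ann(F)$, since $\tau$ commutes with differential operators that have polynomial coefficients. Thus $G\in W'$, and $G(0,z)=\tau f$ shows that $G\notin\C F$.

If $f$ is algebraic, let $\tau$ be continuation around $z=1$. Then $\tau f\notin\C f$, for otherwise $f'/f$ would be single-valued and algebraic, and hence rational. The estimate above is uniform along the loop, so $\tau F=T_nF$.
\end{proof}

\section{Closed forms}\label{sec:closed}
In this section $\theta\notin\Z$, that is, $\zeta\neq-1$, unless stated otherwise.

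\subsection{Examples}
Put $e_i=T_i-1$. The \mydef{reduced Burau representation} $\mathcal R$ of the braid group on $n$ strands has a basis $v_1,\dots,v_{n-1}$ with
\begin{equation}\label{eqn:burau}
e_jv_j=(\zeta-1)v_j,\quad e_{j-1}v_j=v_{j-1},\quad e_{j+1}v_j=-\zeta v_{j+1},\quad e_iv_j=0\ \ (|i-j|\geq2).
\end{equation}
Its space $\mathcal R^0$ of fixed vectors is the kernel of a tridiagonal matrix with determinant $\pm(1+t^{-1}+\dots+t^{1-n})$. So $\mathcal R^0$ is a line if $t^n=1$ and is zero otherwise. A submodule that is not contained in $\mathcal R^0$ contains some $v_j$, and hence all of them. For $n\geq3$, therefore, $\overline{\mathcal R}=\mathcal R/\mathcal R^0$ is the unique simple quotient of $\mathcal R$, and each $e_i$ has rank one on it.

\begin{example}\label{ex:burau}
If $(\theta,n)$ is exceptional, then the image of the braid group in $GL(\mathcal R)$ is virtually abelian. This is clear for $n=2$, so let $n\geq3$. Choose $\kappa$ with $\kappa^2=t^{-1}$ and $\kappa+\bar\kappa=2|\cos\pi\theta|$, and put $w_j=\kappa^jv_j$. Then $e_iw=-\kappa\langle w,w_i\rangle w_i$, where the Hermitian form has the tridiagonal Gram matrix with entries
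\[
\langle w_i,w_i\rangle=2|\cos\pi\theta|,\qquad\langle w_i,w_{i+1}\rangle=-1 .
\]
This form is invariant, its radical is $\mathcal R^0$, and its least eigenvalue is $2|\cos\pi\theta|-2\cos(\pi/n)$. The table in Section~\ref{sec:results} shows that this number is non-negative, for $t$ and for all its Galois conjugates. Thus $\overline{\mathcal R}$ has an invariant $\Z[t]$-lattice and all its conjugates are unitary, so the image in $GL(\overline{\mathcal R})$ is finite. The elements that act trivially on $\overline{\mathcal R}$ commute with one another on $\mathcal R$.
\end{example}

\begin{example}\label{ex:closed}
Let $(\theta,n)$ be exceptional. Then none of $\theta,2\theta,\dots,(n-1)\theta$ is an integer, so $b=2$ satisfies \eqref{eqn:adm}. By \eqref{eqn:FD},
\[
\hyper21(\theta,1;2;x)=\int_0^1\prod_{i=1}^n(1-x_iz)^{-\theta}\,dz .
\]
This series is not elementary, and we claim that it has a closed form.

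Put $z_i=1/x_i$ and $\omega=\prod_i(z-z_i)^{-\theta}dz$, and regularize integrals at the points $z_i$ in the usual way. Up to a constant and the factor $\prod_iz_i^\theta$, the series equals $\int_0^{z_n}\omega-\int_1^{z_n}\omega$. The span of the complete integrals $\int_{z_i}^{z_{i+1}}\omega$ is stable under $\pi_1(X)$. Up to a character, duality and $t\mapsto t^{-1}$, the action on it is a quotient of the Burau representation \cite{DM86,McM13}. Modulo this span, $\int_0^{z_n}\omega$ and $\int_1^{z_n}\omega$ are eigenvectors. By Example~\ref{ex:burau}, the monodromy is virtually solvable. Euler integrals have regular singularities, so the claim follows from (P3).
\end{example}

\subsection{The general case}
We first prove a converse to Example~\ref{ex:burau}.

\begin{lemma}\label{lem:burau}
Let $n\geq3$, and let $T_1,\dots,T_{n-1}$ be operators on a finite-dimensional space that satisfy the braid relations and $(T_i-1)(T_i-\zeta)=0$. Suppose that some vector $G$ is fixed by $T_1,\dots,T_{n-2}$ but not by $T_{n-1}$. If the $T_i$ generate a virtually solvable group, then $(\theta,n)$ is exceptional.
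\end{lemma}

\begin{proof}
In terms of $e_i=T_i-1$, the relations give
\[
e_i^2=(\zeta-1)e_i,\qquad e_je_{j+1}e_j+\zeta e_j=e_{j+1}e_je_{j+1}+\zeta e_{j+1}.
\]
Put $v_n=G$ and $v_j=e_jv_{j+1}$ for $j<n$. Then $e_iv_j=0$ for $i\leq j-2$. Applying the second relation to $v_{j+2}$ gives $e_{j+1}v_j=-\zeta v_{j+1}$ for $j\leq n-2$. For $i\geq j+2$ it follows that
\[
e_iv_j=e_j\cdots e_{i-2}\,e_iv_{i-1}=-\zeta\,e_j\cdots e_{i-2}v_i=0 .
\]
So $v_1,\dots,v_{n-1}$ satisfy \eqref{eqn:burau}. As $v_{n-1}\neq0$, they span a nonzero quotient of $\mathcal R$. Hence the image $\Lambda$ of the braid group in $GL(\overline{\mathcal R})$ is virtually solvable.

Let $r=\dim\overline{\mathcal R}$. If $r=1$, then $n=3$ and $t^3=1$, so $k=6$ and we are done. Let $r\geq2$. An operator $T$ with $T-1$ of rank one can permute the summands of a direct sum nontrivially only by exchanging two lines, and then $-1$ is an eigenvalue of $T$. Since $\zeta\neq-1$, the group $\Lambda$ is primitive.

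The identity component of the Zariski closure of $\Lambda$ is solvable, so it has a weight vector. Its weight spaces are permuted by $\Lambda$, so by irreducibility and primitivity it consists of scalars. Thus $\Lambda$ is finite modulo scalars. As $T_i$ has the eigenvalue $1$, it has finite order, and so it is a reflection of order $k$ with $3\leq k<\infty$. All determinants in $\Lambda$ are then $k$-th roots of unity, so $\Lambda$ is finite.

The reflections $T_1,T_2$ do not commute, since otherwise the braid relations would make all the $T_i$ equal. So (R) applies. If $k=3$, then $n\leq r+2\leq6$. Otherwise $k\in\{4,5\}$ and $r=2$. Then either $n=3$, or $n=4$ and $t^4=1$, which forces $k=4$. In every case \eqref{eqn:cox} holds.
\end{proof}

\begin{prop}\label{prop:solvable}
If a function $F$ of KZ type has a closed form, then the image of $\rho$ is virtually solvable.
\end{prop}

\begin{proof}
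Let $U_i\subset\pi_1(X)$ be the kernel of the map that forgets $x_i$. By the Fadell--Neuwirth fibration, $U_i$ consists of the classes of loops along which only $x_i$ moves, and $U_1,\dots,U_n$ generate $\pi_1(X)$. Let $\Gamma$ be the normal subgroup generated by the commutators
\begin{equation}\label{eqn:comm}
[\gamma_1,[\gamma_2,\dots,[\gamma_{n-1},\gamma_n]\dots]],\qquad\gamma_i\in U_i .
\end{equation}
In Steps 1--3 we show that $\rho(\Gamma)$ is virtually solvable. This statement does not depend on the base point. A closed form involves only finitely many germs, so for these steps we may let $\xi\in X$ be a generic point at which $F$ has a closed form. Let $\E$ and $\G$ be as in (P1), and let $\mathcal N$ be the smallest closed normal subgroup of $\G$ that contains $\rho(\Gamma)$.

\smallskip\noindent\emph{Step 1: the grid.}
Fix $m\geq1$. Introduce $nm$ variables $x_{i,j}$, with $1\leq i\leq n$ and $1\leq j\leq m$, and give them distinct base values close to $\xi_i$. For $c\in\{1,\dots,m\}^n$, put $x^c=(x_{1,c_1},\dots,x_{n,c_n})$. The functions $u(x^c)$, for all $u\in\E$ and all $c$, generate a Picard--Vessiot extension of $\C(x_{i,j})$. Its group $\widetilde\G$ is a closed subgroup of $\prod_c\G$ that projects onto each factor. We claim that
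\begin{equation}\label{eqn:grid}
\prod_c\mathcal N\subset\widetilde\G .
\end{equation}

Fix $c$ and $\gamma_i\in U_i$. Lift $\gamma_i$ to a loop $\tilde\gamma_i$ along which only $x_{i,c_i}$ moves, and perturb it to avoid the other points. Form the commutator \eqref{eqn:comm} of the $\tilde\gamma_i$. Its projection to the variables $x^c$ is the commutator of the $\gamma_i$. If $c'\neq c$, then some $\tilde\gamma_i$ leaves $x^{c'}$ fixed, so the projection to $x^{c'}$ is trivial. Hence the intersection of $\widetilde\G$ with the $c$-th factor contains $\rho(\Gamma)$. This intersection is closed, and it is normal in $\G$ because $\widetilde\G$ projects onto that factor. This proves \eqref{eqn:grid}.

\smallskip\noindent\emph{Step 2: functions of fewer variables.}
Let $u\in\E\cap\K_0$. Then $u$ is a rational expression in finitely many germs $h_1,\dots,h_r$, each independent of some variable. So the $m^n$ functions $u(x^c)$ lie in a field generated over $\C$ by at most $rm^{n-1}$ elements. For $m>r$ they satisfy a nonzero polynomial relation over $\C$.

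By \eqref{eqn:grid}, this relation persists when each $u(x^c)$ is replaced, independently of the others, by $(g_cu)(x^c)$ with $g_c\in\mathcal N$. A nonzero polynomial cannot vanish on a product of infinite subsets of a field. So the orbit $\mathcal Nu$ is finite, and $\mathcal N^\circ$ fixes $u$. By (P2),
\[
\mathcal N^\circ\subset\Gal(\E\K_0/\K_0).
\]

\smallskip\noindent\emph{Step 3: quadratures.}
Let $\mathcal P$ be the last term of the derived series of $\mathcal N^\circ$. It is closed, connected, perfect, and normal in $\G$. By (P2), it remains in the Galois group after each Liouvillian step. Therefore $\mathcal P$ fixes $F$. Being normal, it fixes $\G F$, which spans $W$ by (P1). So $\mathcal P$ is trivial, $\mathcal N^\circ$ is solvable, and $\rho(\Gamma)$ is virtually solvable.

\smallskip\noindent\emph{Step 4: the quadratic relation.}
Return to the base point in the real chamber. Let $H$, $H_i$ and $H_\Gamma$ be the Zariski closures of the images of $\pi_1(X)$, $U_i$ and $\Gamma$. The Lie algebras $\mathfrak h_i$ of the $H_i$ are ideals in the Lie algebra $\mathfrak h$ of $H$, and their sum is $\mathfrak h$.

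For $0<i<n$, the map $\Ad T_i$ exchanges $\mathfrak h_i$ and $\mathfrak h_{i+1}$. Since $T_i^2\in H_i\cap H_{i+1}$, the square of $\Ad T_i$ is the identity on $\mathfrak h/(\mathfrak h_i\cap\mathfrak h_{i+1})$. By Lemma~\ref{lem:hecke}, the eigenvalues of $\Ad T_i$ lie in $\{1,\zeta,\zeta^{-1}\}$, and none of these is $-1$. So $\Ad T_i$ is itself the identity on this quotient, whence $\mathfrak h_i=\mathfrak h_{i+1}$.

It follows that every $H_i$ contains $H^\circ$. By density, $H_\Gamma$ contains all commutators of the form \eqref{eqn:comm} with entries in $H^\circ$. Hence $H^\circ/(H^\circ\cap H_\Gamma)$ is nilpotent. As $H_\Gamma^\circ$ is solvable, so is $H^\circ$. Finally, $\pi_1(X)$ has finite index in $\pi_1(X/\mathfrak S_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $(\theta,n)$ is not exceptional. Then $\theta\notin\Z$ and $n\geq3$. Let $F$ be a function of KZ type that has a closed form. If $f'/f$ were not rational, then Lemmas~\ref{lem:exist} and~\ref{lem:rigid} would give a vector in $W$ fixed by $T_1,\dots,T_{n-2}$ but not by $T_{n-1}$. This is impossible by Lemma~\ref{lem:hecke}, Proposition~\ref{prop:solvable} and Lemma~\ref{lem:burau}. So $f'/f$ is rational.

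Part (1) now follows from Propositions~\ref{prop:KZ} and~\ref{prop:elem}.

For part (2), suppose that $\hyper00(x,y)$ has a closed form. By Example~\ref{ex:bessel}, the function \eqref{eqn:rankone} has a rational logarithmic derivative. It is entire of exponential type, so it is a polynomial of some degree $e$ times $e^{\kappa z}$. If $\kappa=0$, then $\prod_j(1-y_jz)^{-\theta}$ is a polynomial, and so $y=0$. Otherwise $g_d(y)=(n\theta)_d\,\kappa^dr(d)/d!$ with $r$ a polynomial of degree $e$. Hence
\[
\prod_{j=1}^n(1-y_jz)^{-\theta}=(1-\kappa z)^{-n\theta-e}\,h(z)
\]
for a polynomial $h$ with $h(1/\kappa)\neq0$. Comparing exponents at $z=1/\kappa$ shows that every $y_j$ equals $\kappa$. Conversely, $\hyper00(x,y)=e^{\kappa(x_1+\dots+x_n)}$ for such $y$.

The last statement is Example~\ref{ex:closed} if $\theta\notin\Z$. If $\theta\in\Z$, it follows from Theorem~\ref{thm:A} applied to any $\hyper01$.
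\end{proof}

\section{Algebraic functions}\label{sec:alg}
We continue to assume that $\theta\notin\Z$.

\subsection{Examples}
A classical transformation of $F_D$, obtained by a M\"obius change of variable in its Euler integral, turns \eqref{eqn:FD} with $b=n\theta$ into
\begin{equation}\label{eqn:moebius}
\hyper21(\theta,a;n\theta;x)=(1-x_n)^{-a}\,F_D\Bigl(a;\theta,\dots,\theta;n\theta;\frac{x_1-x_n}{1-x_n},\dots,\frac{x_{n-1}-x_n}{1-x_n}\Bigr).
\end{equation}
The value $b=n\theta$ satisfies \eqref{eqn:adm}.

\begin{example}\label{ex:two}
Let $n=2$ and $a=\theta-\frac12$. The identity $\hyper21(a,a+\frac12;2a+1;z)=\bigl(\frac12+\frac12\sqrt{1-z}\bigr)^{-2a}$ and \eqref{eqn:moebius} give
\[
\hyper21\bigl(\theta,\theta-\tfrac12;2\theta;x_1,x_2\bigr)=\Bigl(\frac{\sqrt{1-x_1}+\sqrt{1-x_2}}2\Bigr)^{1-2\theta}.
\]
For rational $\theta\neq\frac12$ this is algebraic and not elementary.
\end{example}

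\begin{example}\label{ex:four}
Let $n=4$, $\theta\equiv\pm\frac16$ and $a=-\theta$. Modulo $\Z$, the function $F_D$ in \eqref{eqn:moebius} has the parameters $\pm(\frac56;\frac16,\frac16,\frac16;\frac23)$. These are non-resonant and satisfy the interlacing condition of \cite[\S2.1]{Bod12}, so the function is algebraic; see also \cite{Sas77,CW92}. Thus $\hyper21(\theta,-\theta;4\theta;x_1,\dots,x_4)$ is algebraic. It is not elementary, since $\theta$, $3\theta$ and $5\theta$ are not integers. Setting $x_4=0$ gives an example with $n=3$.
\end{example}

\subsection{The general case}
We recall some facts about the Hecke algebra $\mathcal H_r$ of type $B_r$ \cite{AK94}. We label its generators $T_{n-r+1},\dots,T_n$, with the braid relations of Section~\ref{sec:mono} and
\[
(tT_i-t)(tT_i+1)=0\quad(i<n),\qquad(T_n-1)(T_n-v)=0 .
\]
The first of these is the relation of Lemma~\ref{lem:hecke}. The Jucys--Murphy elements are $J_1=T_n$ and $J_{j+1}=t\,T_{n-j}J_jT_{n-j}$, and $Z=J_1+\dots+J_r$ is central. Put $[j]=1+t+\dots+t^{j-1}$.

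Let $\mathcal I_r$ be the module induced from the character $T_i\mapsto1$ of the subalgebra generated by the $T_i$ with $i<n$. It is free of rank $2^r$ over $\C[t^{\pm1},v^{\pm1}]$. For generic $t$ and $v$, it is the direct sum of the simple modules indexed by the bipartitions $((r-j),(j))$, $0\leq j\leq r$. The $j$-th summand has dimension $\binom rj$, and $Z$ acts on it by $[r-j]+v[j]$.

\begin{lemma}\label{lem:typeB}
Let $t,v\in\C^\times$, and let $\mathcal S$ be a simple quotient of $\mathcal I_r$. Then $Z$ acts on $\mathcal S$ by $[r-j]+v[j]$ for some $j$. If $r=3$, then $\dim\mathcal S\leq3$.
\end{lemma}

\begin{proof}
The identity $\prod_j(Z-[r-j]-v[j])=0$ holds on $\mathcal I_r$ for generic parameters, and hence for all. In the same way, the image of $\mathcal H_3$ in $\operatorname{End}(\mathcal I_3)$ satisfies the Amitsur--Levitzki identity of degree $6$. The algebra of $d\times d$ matrices satisfies this identity only if $d\leq3$.
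\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Examples~\ref{ex:two} and~\ref{ex:four} prove existence. Conversely, let $F=\hyper pq(\ua;\ub;x)$ be algebraic and not elementary. Then $f$ is algebraic, and $f'/f$ is not rational by Proposition~\ref{prop:elem}. In particular $f$ is not entire, so $p=q+1$.

Let $W_F\subset W$ be the span of the monodromy orbit of $F$. The monodromy group acts on $W_F$ through a finite group, so we may fix an invariant inner product. By Proposition~\ref{prop:KZ}, the eigenvalues of $T_n$ lie in $\{1,v\}$ with $v=e^{2\pi i\gamma}$. Hence $(T_n-1)(T_n-v)=0$ on $W_F$. By Lemmas~\ref{lem:exist} and~\ref{lem:rigid},
\begin{equation}\label{eqn:moved}
T_{n-1}T_nF\neq T_nF\qquad\text{if $n\geq3$ or $2\theta\notin\{3,5,7,\dots\}$.}
\end{equation}

\smallskip\noindent\emph{Two variables.}
If $\theta$ is irrational or $\theta=\frac12$, then $\zeta$ is not a root of unity or is equal to $1$. Since $T_{n-1}$ has finite order on $W_F$, Lemma~\ref{lem:hecke} shows that it acts trivially there. This contradicts \eqref{eqn:moved}, and it settles the case $n=2$.

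\smallskip
Now let $3\leq r\leq n$. The module $\mathcal H_rF$ is semisimple. If all its simple summands had dimension one, then $T_{n-1}$ and $T_n$ would commute on it, contrary to \eqref{eqn:moved}. So it has a simple summand $\mathcal S_r$ of dimension greater than one. The projection of $F$ to $\mathcal S_r$ is nonzero, and we normalize it to a unit vector $w$. This vector is fixed by $T_{n-r+1},\dots,T_{n-1}$, so $\mathcal S_r$ is a quotient of $\mathcal I_r$. Moreover,
\begin{equation}\label{eqn:noteigen}
w\text{ is not an eigenvector of }T_n ,
\end{equation}
because otherwise $\C w$ would be a submodule.

\smallskip\noindent\emph{Three variables.}
Take $r=3$. The operators $T_{n-2}$ and $T_{n-1}$ do not commute on $\mathcal S_3$. If they did, the braid relation would make them equal, and then $T_n$ would commute with both. They fix $w$, and $\dim\mathcal S_3\leq3$ by Lemma~\ref{lem:typeB}. So $w^\perp$ is a plane on which neither acts as a scalar. Hence $\dim\mathcal S_3=3$, and both operators are reflections of order $k\geq3$.

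By \eqref{eqn:noteigen}, $T_n$ is not a scalar. It is therefore a root of unity times a reflection with eigenvalue $v^{\pm1}$. The three reflections generate a finite irreducible group of rank three. By (R), $k=3$ and $v$ has order $2$ or $3$. Thus $\theta\equiv\pm\frac16$, the number $t$ is a primitive sixth root of unity, and $v\in\Z[t]$.

\smallskip\noindent\emph{Five variables.}
Suppose that $n\geq5$, and take $r=5$. The $T_i$ are unitary, and those with $i<n$ fix $w$. Hence $\langle J_jw,w\rangle=t^{j-1}\langle T_nw,w\rangle$. Summing and using Lemma~\ref{lem:typeB}, we get
\[
[5]\,\langle T_nw,w\rangle=[5-j]+v[j]\qquad\text{for some }0\leq j\leq5 .
\]
The absolute values of $[0],\dots,[5]$ are $0,1,\sqrt3,2,\sqrt3,1$. So the two terms on the right have different absolute values, and their sum is a nonzero element of the imaginary quadratic ring $\Z[t]$. Its absolute value is therefore at least $1$. It follows that $|\langle T_nw,w\rangle|\geq1$, and so $w$ is an eigenvector of $T_n$. This contradicts \eqref{eqn:noteigen}. Hence $n\leq4$.
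\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Small ranks}
For $\theta\notin\Z$, it remains to tabulate all the series with a closed form at an exceptional pair, and all the algebraic series at the pairs in Theorem~\ref{thm:C}. The proof above gives one constraint on the latter: for $n=3$ or $4$, a non-elementary algebraic series has $\sum_jb_j-\sum_ia_i\equiv\frac12$ or $\pm\frac13$ modulo $\Z$.

\subsection{Two alphabets}
The proof of Theorem~\ref{thm:B} applies to every function of KZ type. Among the series $\hyper pq(x,y)$ in two alphabets, we have verified (K1) and (K2) only for $\hyper00$. A general statement must allow for further closed forms, such as the Cauchy kernel $\hyper10(n\theta;x,y)=\prod_{i,j}(1-x_iy_j)^{-\theta}$.

\subsection{Substitutions}
One could enlarge $\K_0$ by admitting arbitrary functions of $d$ algebraic combinations of the variables. By \eqref{eqn:moebius}, $d=n-1$ is then sufficient for some non-elementary series. It would be interesting to know the least $d$ that can occur.

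\end{document}
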